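\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Translating solitons]{Translating solitons for the harmonic map flow and the Yang--Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blow-up limits of the harmonic map flow and of the Yang--Mills flow obey a scale-invariant energy bound. We ask whether a solution obeying this bound can move by translation without being static. For the harmonic map flow on $\R^n$, we show that this happens if and only if $n\ge3$. Indeed, every non-constant rational map gives rise to a one-parameter family of smooth translating solitons $\R^3\to S^3$ with bounded gradient and linear energy growth. These solitons minimize a weighted energy, and the infimum of their speeds is determined by a Schr\"odinger operator on the plane. For the Yang--Mills flow, we construct examples for all $n\ge6$ and show that there are none for $n\le4$. The Yang--Mills case $n=5$ is left open.
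\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A translating soliton is an eternal solution of a geometric flow that moves with constant velocity. Write points of $\R^n$ as $(x,z)\in\R^{n-1}\times\R$, fix $c>0$, and let $N$ be a closed Riemannian manifold. For a smooth map $u:\R^n\to N$, the family $u(x,z-ct)$ solves the harmonic map flow precisely when the tension field of $u$ equals $-cu_z$. We then call $u$ a \emph{translating soliton of speed $c$}. If $N$ is a unit sphere, then the equation reads
\begin{equation}\label{e:HM}
\tau_c(u):=\Delta_cu+|\nabla u|^2u=0,\qquad\text{where}\quad\Delta_c:=\Delta+c\,\partial_z.
\end{equation}
Likewise, a smooth connection $A$ over $\R^n$ with compact structure group and curvature $F_A$ is a \emph{translating soliton} of the Yang--Mills flow if
\begin{equation}\label{e:YM}
d_A^*F_A=c\,\iota_{\partial_z}F_A.
\end{equation}
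A soliton is \emph{static} if $u_z\equiv0$, respectively $\iota_{\partial_z}F_A\equiv0$. Static solitons are simply harmonic maps and Yang--Mills connections.

The solitons that are relevant to singularity analysis satisfy a further condition. We say that $u$, respectively $A$, has \emph{bounded energy ratios} if
\begin{equation}\label{e:ratio}
\sup_{p\in\R^n,\,R>0}R^{2-n}\int_{B_R(p)}|\nabla u|^2<\infty,\qquad\text{respectively}\quad
\sup_{p\in\R^n,\,R>0}R^{4-n}\int_{B_R(p)}|F_A|^2<\infty.
\end{equation}
By the monotonicity formulas of Struwe \cite{St88}, Hamilton \cite{Ha93}, and Chen--Shen \cite{CS94}, every smooth blow-up limit of a flow on a closed manifold has this property. Without it, examples are easy to write down. For instance, the map $(e^{ix}\sin\theta(z),\cos\theta(z))$ from $\R^2$ to $S^2$ solves \eqref{e:HM} whenever $\theta''+c\theta'=\sin\theta\cos\theta$. Such a map is periodic in $x$, so it violates \eqref{e:ratio} unless it is constant.

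For the mean curvature flow and the Ricci flow, translating and steady solitons model Type II singularities \cite{AV97,GZ08}. For the harmonic map flow and the Yang--Mills flow, the known picture is different. Shrinking solitons were constructed by Fan \cite{Fa99}, Gastel \cite{Ga02}, and Weinkove \cite{We04}, and expanding solitons of the harmonic map flow by Germain--Rupflin \cite{GR11} and Deruelle--Lamm \cite{DL21}. However, the Type II singularities of Rapha\"el--Schweyer \cite{RS13} and Ghoul--Ibrahim--Nguyen \cite{GIN19} are modelled on static solutions. This raises the following question.

\begin{question}\label{q}
In which dimensions is every smooth translating soliton with bounded energy ratios static?
\end{question}

The closest earlier work that we know is that of Bertsch--Muratov--Primi \cite{BMP06}. They constructed travelling waves of the harmonic map flow into $S^2$ on a solid cylinder in $\R^3$. Their waves have prescribed boundary values and a singular point on the axis. To our knowledge, no smooth non-static example on $\R^n$ satisfying \eqref{e:ratio} has been given for either flow.

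\subsection{Main results}

\subsubsection{Existence of harmonic map solitons}
Regard $S^2$ as the equator $\{u_4=0\}$ of $S^3\subset\R^4$. Let $Q:\R^2=\mathbb{C}\to S^2$ be a rational map of degree $d\ge1$. Then $Q$ is harmonic and $\int_{\R^2}|\nabla Q|^2=8\pi d$. We write $\mu$ for the top of the spectrum of $\Delta+|\nabla Q|^2$ on $L^2(\R^2)$. This is a positive eigenvalue; see Section \ref{s:approx}.

\begin{mtheorem}\label{t:A}
For every such $Q$ and every $c>2\sqrt{\mu}$, there is a smooth non-static translating soliton $u:\R^3\to S^3$ of speed $c$ with the following properties.
\begin{enumerate}
\item The gradient of $u$ is bounded, and for all $a<b$,
\[
\int_{\R^2\times[a,b]}|\nabla u|^2\le8\pi d\,\big(b-a+c^{-1}\big).
\]
In particular, $u$ has bounded energy ratios.
\item As $z\to+\infty$, both $u-Q$ and $\nabla(u-Q)$ tend to zero uniformly in $x$.
\item The map $u$ minimizes $\int|\nabla u|^2e^{cz}$ under compactly supported perturbations.
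\item If $d=1$, then $\nabla u\to0$ uniformly in $x$ as $z\to-\infty$.
\end{enumerate}
If $0<c<2\sqrt\mu$, then no smooth map satisfies both \textnormal{(2)} and \textnormal{(3)}.
\end{mtheorem}

Since $u$ determines $Q$ and $c$, the theorem yields families of arbitrarily large dimension, even modulo scaling and isometries. No symmetry of $Q$ is assumed. When $d=1$, the associated flow describes a half-line of harmonic spheres which retracts at constant speed without forming a singularity.

\subsubsection{Existence of Yang--Mills solitons}
Our second result is the counterpart of Theorem \ref{t:A} for connections.

\begin{mtheorem}\label{t:B}
For every $c>0$, there is a smooth non-static translating soliton of the Yang--Mills flow on $\R^6$ with structure group $SO(5)$, speed $c$, bounded curvature, and bounded energy ratios. It converges locally smoothly to a non-flat Yang--Mills connection on $\R^5$ as $z\to+\infty$, and to the trivial connection as $z\to-\infty$.
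\end{mtheorem}

Combining these theorems with an elementary Liouville theorem, we obtain:

\begin{mcor}\label{c:C}
Smooth non-static translating solitons on $\R^n$ with bounded energy ratios exist
\begin{enumerate}
\item for the harmonic map flow into some closed manifold if and only if $n\ge3$, in which case the target can be any sphere $S^k$ with $k\ge3$;
\item for the Yang--Mills flow if $n\ge6$, and not if $n\le4$.
\end{enumerate}
\end{mcor}

This settles Question \ref{q} for the harmonic map flow. For the Yang--Mills flow, we fall short by one dimension: the case $n=5$ is not decided here. We also do not decide whether the target $S^2$ is possible, or whether our solitons occur as blow-up limits of flows on closed manifolds.

\subsection{Outline of proofs}
The common idea is that an unstable static solution in one dimension fewer can serve as the state ahead of a front. We implement this in two ways.

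\smallskip
\noindent\textbf{Variational methods:} Translating solitons are critical points of an exponentially weighted energy. This fact underlies Ilmanen's elliptic regularization \cite{Il94} and the travelling waves of Lucia--Muratov--Novaga \cite{LMN08} and of \cite{BMP06}. The solitons of Theorem \ref{t:A} approach $Q$ too slowly for $u-Q$ to have finite weighted energy. We therefore prescribe the slowly decaying part and minimize over the remainder. Prescribing this part keeps the minimizer away from $Q$, and it also removes the loss of compactness caused by the scale invariance of harmonic spheres.

\smallskip
\noindent\textbf{Comparison methods:} For scalar equations, fronts that invade an unstable state can be trapped between sub- and supersolutions; see Berestycki--Nirenberg \cite{BN92} for cylinders with bounded cross-section. We use this method for an equivariant reduction of \eqref{e:YM}. The relevant instability comes from the oscillation of a radial steady state about a singular one, as in the connecting orbits of Fila--Yanagida \cite{FY11} for the semilinear heat equation.

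\smallskip
Section \ref{s:prelim} contains the Liouville theorem and the regularity theory that we need. In Section \ref{s:approx} we build an approximate solution of \eqref{e:HM}, and in Section \ref{s:HM} we correct it and prove Theorem \ref{t:A}. Theorem \ref{t:B} and Corollary \ref{c:C} are proved in Section \ref{s:YM}. The equivariant reduction is carried out in Appendix \ref{s:app}.

\section{Preliminaries}\label{s:prelim}

\subsection{A Liouville theorem}
The stress-energy tensors of a map and of a connection are
\[
T_{ij}=\ip{\partial_iu}{\partial_ju}-\tfrac12|\nabla u|^2\delta_{ij}
\qquad\text{and}\qquad
T_{ij}=\ip{\iota_{\partial_i}F_A}{\iota_{\partial_j}F_A}-\tfrac12|F_A|^2\delta_{ij}.
\]
Pair the soliton equation with $u_z$, respectively with $\iota_{\partial_z}F_A$. Using the Bianchi identity in the second case, we find that
\begin{equation}\label{e:stress}
\sum_i\partial_iT_{iz}=-c|u_z|^2,\qquad\text{respectively}\quad\sum_i\partial_iT_{iz}=-c|\iota_{\partial_z}F_A|^2.
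\end{equation}

\begin{prop}\label{p:Liouville}
A smooth translating soliton of either flow whose energy in $B_R(0)$ is $o(R)$ as $R\to\infty$ is static.
\end{prop}

\begin{proof}
Integrate \eqref{e:stress} against a cut-off function that equals $1$ on $B_R(0)$, vanishes outside $B_{2R}(0)$, and has gradient at most $2/R$. For maps, this gives
\[
c\int_{B_R(0)}|u_z|^2\le\frac CR\int_{B_{2R}(0)}|\nabla u|^2\longrightarrow0.
\]
The argument for connections is the same.
\end{proof}

\subsection{Minimizing maps into the three-sphere}

\begin{theorem}[\cite{SU82,SU84,Lu88}]\label{t:SU}
Let $g$ be a smooth metric on a closed ball in $\R^3$ with interior $B$. Every $g$-energy minimizing map in $W^{1,2}(B,S^3)$ is smooth in $B$. Every sequence of such maps with bounded energy has a subsequence that converges in $C^\infty_{\mathrm{loc}}(B)$ to a locally energy minimizing map.
\end{theorem}

The first assertion is due to Schoen--Uhlenbeck \cite{SU84}. For the second, the compactness theorem of Luckhaus \cite{Lu88} gives strong $W^{1,2}_{\mathrm{loc}}$ convergence to a local minimizer. This limit is smooth, so the $\varepsilon$-regularity theorem of \cite{SU82} shows that the convergence is smooth.

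On $\R^3$, set $dm=e^{cz}dx\,dz$. Then $\int|\nabla u|^2dm$ is the Dirichlet energy of $u$ for the metric $e^{2cz}(dx^2+dz^2)$, and its Euler--Lagrange equation is \eqref{e:HM}. A translation multiplies $dm$ by a constant. Hence Theorem \ref{t:SU} applies to weighted minimizers and to sequences of their translates.

We write $\mathcal H$ for the Hilbert space of maps $v:\R^3\to\R^4$ with $v,\nabla v\in L^2(dm)$. Compactly supported smooth maps are dense in $\mathcal H$. Setting $\tilde v=e^{cz/2}v$ and integrating by parts, we obtain
\begin{equation}\label{e:Hardy}
\int|v_z|^2dm=\int|\tilde v_z|^2\,dx\,dz+\frac{c^2}{4}\int|v|^2dm\qquad\text{for all }v\in\mathcal H.
\end{equation}

\section{Approximate solitons}\label{s:approx}

Fix $Q$ as in Theorem \ref{t:A} and put $V=|\nabla Q|^2$. All derivatives of $Q$ are bounded and $V=O(|x|^{-4})$, so the essential spectrum of $\Delta+V$ is $(-\infty,0]$. Since $V\ge0$ and $V\not\equiv0$, testing with a logarithmic cut-off function shows that $\mu>0$. Thus $\mu$ is an eigenvalue. Let $\varphi$ be a corresponding eigenfunction. Iterating the identity $\varphi=(\mu-\Delta)^{-1}(V\varphi)$ shows that $\varphi$ is a Schwartz function.

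Let $P$ denote the orthogonal projection onto $Q^\perp\subset\R^4$. On fields $W:\R^2\to\R^4$ with $W\perp Q$, consider the self-adjoint Jacobi operator
\[
LW=P(\Delta W)+VW.
\]
We have $L(\varphi e_4)=\mu\varphi e_4$. Applying the definition of $\mu$ to each component of $W$, we also have
\[
\int_{\R^2}\ip{LW}{W}=\int_{\R^2}\big(V|W|^2-|\nabla W|^2\big)\le\mu\int_{\R^2}|W|^2.
\]
Hence $\nu-L:W^{2,2}\to L^2$ is invertible for every $\nu>\mu$. Its inverse preserves Schwartz fields. Indeed, conjugation by the weight $(1+|\varepsilon x|^2)^{\ell}$ changes $L$ by a first order operator whose coefficients tend to zero uniformly with $\varepsilon$. So the inverse is bounded on every polynomially weighted $L^2$ space, and elliptic regularity controls the derivatives.

Now fix $c>2\sqrt\mu$, and let $\kappa\in(0,\frac c2)$ be the solution of $\kappa(c-\kappa)=\mu$.

\begin{prop}\label{p:approx}
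There is a smooth map $\bar u:\R^3\to S^3$ such that:
\begin{enumerate}
\item[(a)] $\bar u=Q$ for $z\le0$, and every derivative of $\bar u-Q$ of order $\ge0$ is $O(e^{-\kappa z}(1+|x|)^{-\ell})$ for every $\ell$;
\item[(b)] $\tau_c(\bar u)\in L^2(dm)$;
\item[(c)] $\bar u-Q\notin L^2(dm)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a field $W(x,z)\perp Q(x)$, define
\[
u_W=\frac{Q+W}{\sqrt{1+|W|^2}}\qquad\text{and}\qquad\mathcal N(W)=P\tau_c(u_W).
\]
Then $\mathcal N(W)$ is a smooth function of the $2$-jets of $Q$ and $W$. It vanishes at $W=0$, where its linearization is $L+\partial_z^2+c\,\partial_z$. Since $\tau_c(u_W)\perp Q+W$, we also have
\begin{equation}\label{e:proj}
|\tau_c(u_W)|\le\sqrt{1+|W|^2}\,|\mathcal N(W)|.
\end{equation}

Let $J\ge1$ be the largest integer with $J\kappa\le\frac c2$. Put $s=e^{-\kappa z}$ and $W=\sum_{j=1}^Js^jW_j(x)$, where the $W_j\perp Q$ are Schwartz fields. Because $\partial_z=-\kappa s\partial_s$, the expression $\mathcal N(W)$ is a smooth function of $s\in[0,1]$ with values in the Schwartz fields. For $1\le j\le J$, its $j$-th Taylor coefficient at $s=0$ has the form
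\[
(L-\mu_j)W_j+R_j(W_1,\dots,W_{j-1}),\qquad\mu_j=j\kappa(c-j\kappa).
\]
Here $R_j$ is a Schwartz field orthogonal to $Q$, and $R_1=0$. Now $\mu_1=\mu$, while $\mu_j>\mu$ for $2\le j\le J$ because $t(c-t)$ is increasing on $[0,\frac c2]$. We may therefore set
\[
W_1=\varphi e_4\qquad\text{and}\qquad W_j=(\mu_j-L)^{-1}R_j\quad\text{for }2\le j\le J.
\]
By Taylor's theorem and \eqref{e:proj},
\[
\|\tau_c(u_W)(\cdot,z)\|_{L^2(\R^2)}\le Ce^{-(J+1)\kappa z}\qquad\text{for }z\ge0.
\]

Let $\chi(z)$ be a smooth function that vanishes for $z\le0$ and equals $1$ for $z\ge1$, and set $\bar u=u_{\chi W}$. Property (a) is clear. Property (b) holds because $\tau_c(Q)=0$ and $(J+1)\kappa>\frac c2$. Finally, $e^{\kappa z}\bar u_4(\cdot,z)\to\varphi$ in $L^2(\R^2)$ as $z\to+\infty$. Since $\kappa<\frac c2$, this gives (c).
\end{proof}

\section{Construction of the harmonic map solitons}\label{s:HM}

We keep the notation of Section \ref{s:approx}. On the set $\mathcal A=\{v\in\mathcal H:|\bar u+v|=1\text{ a.e.}\}$, which contains $0$, we define
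\[
I(v)=\int\Big(|\nabla v|^2-|\nabla\bar u|^2|v|^2-2\ip{\tau_c(\bar u)}{v}\Big)\,dm.
\]
This is the standard expression for the difference of the energies of two sphere-valued maps. It is finite even though $\bar u$ has infinite weighted energy.

\begin{lem}\label{l:min}
The functional $I$ attains its minimum on $\mathcal A$. If $v$ is a minimizer, then $u=\bar u+v$ minimizes $\int|\nabla u|^2dm$ under compactly supported perturbations. In particular, $u$ is a smooth solution of \eqref{e:HM}.
\end{lem}

\begin{proof}
Let $q(v)=\int(|\nabla v|^2-V|v|^2)\,dm$. By \eqref{e:Hardy} and the definition of $\mu$,
\[
q(v)\ge\Big(\frac{c^2}4-\mu\Big)\int|v|^2dm.
\]
Since $V$ is bounded, it follows that $q(v)\ge2\delta\|v\|_{\mathcal H}^2$ for some $\delta>0$. Put $Z=|\nabla\bar u|^2-V$, so that
\[
I(v)=q(v)-\int Z|v|^2dm-2\int\ip{\tau_c(\bar u)}{v}\,dm.
\]
By Proposition \ref{p:approx}(a), $Z$ tends to zero at infinity in $\R^3$. Hence $|Z|\le\delta$ outside a compact set. As $|v|\le2$ for $v\in\mathcal A$, Proposition \ref{p:approx}(b) gives
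\[
I(v)\ge\delta\|v\|_{\mathcal H}^2-C\|v\|_{\mathcal H}-C\qquad\text{on }\mathcal A.
\]
A minimizing sequence is therefore bounded in $\mathcal H$. After passing to a subsequence, it converges weakly in $\mathcal H$, strongly in $L^2_{\mathrm{loc}}$, and almost everywhere, so its limit lies in $\mathcal A$. The positive quadratic form $q$ is weakly lower semicontinuous. The term involving $Z$ converges because $Z$ vanishes at infinity, and the last term is linear. Thus the limit is a minimizer.

Now let $u'=\bar u+v'$ be a map in $W^{1,2}_{\mathrm{loc}}(\R^3,S^3)$ that agrees with $u$ outside a compact set. Then $v'\in\mathcal A$. The constraint gives $2\ip{\bar u}{v}=-|v|^2$, and likewise for $v'$. Since $\Delta_c\bar u=\tau_c(\bar u)-|\nabla\bar u|^2\bar u$, an integration by parts yields
\begin{align*}
\int\big(|\nabla u'|^2-|\nabla u|^2\big)\,dm
&=\int\Big(|\nabla v'|^2-|\nabla v|^2-2\ip{\Delta_c\bar u}{v'-v}\Big)\,dm\\
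&=I(v')-I(v)\ge0.
\end{align*}
Smoothness now follows from Theorem \ref{t:SU}.
\end{proof}

The weight $e^{cz}$ gives little control as $z\to-\infty$. We recover an unweighted bound from \eqref{e:stress}. For $u$ as in Lemma \ref{l:min}, set
\[
E(z)=\int_{\R^2}|\nabla_xu|^2\,dx\qquad\text{and}\qquad k(z)=\int_{\R^2}|u_z|^2\,dx.
\]

\begin{lem}\label{l:energy}
For almost every $z$, we have $E(z)-k(z)=8\pi d-2c\int_z^\infty k$. Moreover,
\[
2c\int_{-\infty}^\infty k\le8\pi d.
\]
\end{lem}

\begin{proof}
By Proposition \ref{p:approx}(a) and the fact that $v\in\mathcal H$, the functions $E$ and $k$ are locally integrable, $k$ is integrable near $+\infty$, and $\int_z^{z+1}E\to8\pi d$ as $z\to+\infty$. Integrate \eqref{e:stress} against a test function of $z$ times a cut-off function of $x$ at scale $R$. The term containing the derivative of the cut-off is $O(R^{-1})$. Letting $R\to\infty$, we find that $(E-k)'=2ck$ in the sense of distributions. This proves the first assertion.

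Set $Y(z)=2c\int_z^\infty k-8\pi d$. Then $k=E+Y\ge Y$, and so $Y'=-2ck\le-2cY$. If $Y(z_0)>0$ for some $z_0$, then
\[
k(z)\ge Y(z)\ge Y(z_0)e^{2c(z_0-z)}\qquad\text{for almost every }z<z_0.
\]
But $u_z=v_z$ for $z<0$, so that $\int_{-\infty}^0ke^{cz}\,dz<\infty$. This is a contradiction. Hence $Y\le0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $u=\bar u+v$ be given by Lemma \ref{l:min}, so that (3) holds. By Lemma \ref{l:energy},
\[
\int_a^b(E+k)\le8\pi d\,(b-a)+2\int_a^bk\le8\pi d\,\big(b-a+c^{-1}\big).
\]
In particular, the translates of $u$ have uniformly bounded energy on every fixed ball. By Theorem \ref{t:SU}, they form a precompact family in $C^\infty_{\mathrm{loc}}$, and so all derivatives of $u$ are bounded. The gradient bound gives \eqref{e:ratio} for $R\le1$, and the last display gives it for $R\ge1$. This proves (1).

All derivatives of $v$ are now bounded, and $\|v\|_{L^2(\R^2\times[z,\infty))}\to0$ as $z\to+\infty$. By interpolation on unit balls, $v$ and $\nabla v$ tend to zero uniformly in $x$. Together with Proposition \ref{p:approx}(a), this proves (2). If $u$ were static, then (2) would force $u=Q$. We would then have $Q-\bar u=v\in L^2(dm)$, contrary to Proposition \ref{p:approx}(c). So $u$ is not static.

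Next suppose that $d=1$, and consider a smooth limit $u_\infty$ of the maps $u(\cdot+x_j,\cdot+z_j)$, where $z_j\to-\infty$. Since $k$ is integrable, $u_\infty$ does not depend on $z$, and so it is a harmonic map $\R^2\to S^3$. By Lemma \ref{l:energy} and Fatou's lemma,
\[
\int_{\R^2}|\nabla u_\infty|^2\le8\pi-2c\int_{-\infty}^\infty k<8\pi.
\]
By \cite{SaU81}, $u_\infty$ extends to a harmonic map on $S^2$. A non-constant harmonic map $S^2\to S^3$ is a branched conformal covering of a great two-sphere \cite{Al66}, so its Dirichlet integral is at least $8\pi$. Hence $u_\infty$ is constant. As the sequence $(x_j,z_j)$ was arbitrary, (4) follows.

Finally, let $c>0$ be arbitrary and suppose that some smooth map satisfies (2) and (3). Applying Theorem \ref{t:SU} to its translates, we see that $Q$, regarded as a map on $\R^3$, is locally minimizing for $dm$. Its second variation in the direction $\zeta e_4$ gives
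\[
\int\big(|\nabla\zeta|^2-V\zeta^2\big)\,dm\ge0
\]
for all compactly supported $\zeta$, and hence whenever $\zeta,\nabla\zeta\in L^2(dm)$. Take $\zeta=e^{-cz/2}\varphi(x)\eta(z/R)$ with $0\neq\eta\in C_c^\infty(\R)$, and let $R\to\infty$. By \eqref{e:Hardy}, we obtain $c^2/4\ge\mu$.
\end{proof}

\section{Construction of the Yang--Mills solitons}\label{s:YM}

Let $\psi(r,z)$ be a smooth function of $(r^2,z)$. On the trivial $\R^5$-bundle over $\R^5\times\R$, with $r=|x|$, we consider the connection $d+A$ given by
\begin{equation}\label{e:ansatz}
A(\partial_z)=0,\qquad A(X)y=\psi\,\big(\ip Xyx-\ip xyX\big)\quad\text{for }X,y\in\R^5.
\end{equation}
Put $h=r^2\psi$ and $G(h)=\frac34h^2(2-h)^2$. We show in Appendix \ref{s:app} that
\begin{equation}\label{e:density}
r^4|F_A|^2=4\big(r^2h_r^2+r^2h_z^2+2G(h)\big),
\end{equation}
and that \eqref{e:YM} is equivalent to
\begin{equation}\label{e:h}
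(r^2h_r)_r+r^2(h_{zz}+ch_z)=G'(h).
\end{equation}
Now regard $\psi$ as a function on $\R^7\times\R$ that is radial in the first factor. Then \eqref{e:h} becomes the nonsingular equation
\begin{equation}\label{e:psi}
\Delta_c\psi+f(\psi)=0,\qquad\text{where}\quad f(\psi)=9\psi^2-3r^2\psi^3.
\end{equation}

Let $\Psi(r)$ be the smooth $z$-independent solution of \eqref{e:psi} with $\Psi(0)=1$. For $\lambda\ge0$, the unique such solution with value $\lambda^2$ at the origin is $\Psi_\lambda(r)=\lambda^2\Psi(\lambda r)$.

\begin{lem}\label{l:steady}
The function $\Psi$ is defined for all $r\ge0$, and it satisfies $0<\Psi\le1$ and $r^2\Psi<2$. The only smooth radial $z$-independent solutions of \eqref{e:psi} lying between $0$ and $\Psi$ are $0$ and $\Psi$.
\end{lem}

\begin{proof}
As a function of $s=\log r$, the quantity $H=r^2\Psi$ solves $H''+H'=G'(H)$. The function $\frac12(H')^2-G(H)$ has derivative $-(H')^2$ and tends to zero as $s\to-\infty$. It is therefore negative. Thus $0<H<2$, and the solution is global. It follows that $f(\Psi)>0$, so $\Psi$ is decreasing.

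By the same monotonicity, $H$ converges as $s\to\infty$ to a critical point of $G$ at which $G>0$; that is, $H\to1$. The linearized equation at this point is $\eta''+\eta'+3\eta=0$, whose characteristic roots are not real. Hence $H$ oscillates about $1$, and it attains its supremum on a non-empty compact set $S\subset\R$.

Suppose that $\Psi_\lambda\le\Psi$ for some $\lambda>0$. Then $H(s+\log\lambda)\le H(s)$ for all $s$, and so $S-\log\lambda\subset S$. This forces $\lambda=1$.
\end{proof}

\begin{prop}\label{p:front}
If $c\ge6\sqrt2$, then \eqref{e:psi} has a smooth solution with $0\le\psi\le\Psi$ that converges locally smoothly to $\Psi$ as $z\to+\infty$, and to $0$ as $z\to-\infty$.
\end{prop}

\begin{proof}
For $0\le\psi\le\Psi$, we have $\partial f/\partial\psi=9\psi(2-r^2\psi)\in[0,18]$. Choose $\beta>0$ with $\beta(c-\beta)=18$. For $\lambda\in(0,1)$, let
\[
\psi_0=\min\{\Psi,\Psi_\lambda\}\qquad\text{and}\qquad\varepsilon_\lambda=\sup(\Psi-\psi_0).
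\]
Note that $\varepsilon_\lambda\to0$ as $\lambda\to1$. On the half-space $\{z\le0\}\subset\R^8$, define $\psi_{j+1}$ inductively as the unique bounded solution of
\[
(1-\Delta_c)\psi_{j+1}=\psi_j+f(\psi_j),\qquad\psi_{j+1}|_{z=0}=\psi_0.
\]
These functions are radial in $\R^7$. We claim that
\begin{equation}\label{e:iter}
0\le\psi_{j+1}\le\psi_j,\qquad\Psi-\psi_j\le\varepsilon_\lambda e^{-\beta z},\qquad\psi_j\text{ is non-decreasing in }z.
\end{equation}
Each assertion follows by induction from the maximum principle for $1-\Delta_c$ and the monotonicity of $f$. For the first, the initial inequality $\psi_1\le\psi_0$ is obtained by comparing $\psi_1$ with $\Psi$ and with $\Psi_\lambda$ separately. For the second, we use that
\[
(1-\Delta_c)(\Psi-\psi_{j+1})\le19(\Psi-\psi_j)\le19\,\varepsilon_\lambda e^{-\beta z}=(1-\Delta_c)(\varepsilon_\lambda e^{-\beta z}).
\]
For the third, we compare $\psi_{j+1}(r,z-a)$ with $\psi_{j+1}(r,z)$ for $a>0$. These functions are correctly ordered on $\{z=0\}$ because $\psi_{j+1}\le\psi_0$.

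By elliptic estimates, the $\psi_j$ converge to a smooth solution $\psi^\lambda$ of \eqref{e:psi} on $\{z<0\}$. As $z\to-\infty$, this solution decreases to a $z$-independent solution lying between $0$ and $\psi_0$. Since $\psi_0(0)<1$, Lemma \ref{l:steady} shows that the limit is zero. On the other hand, $\psi^\lambda(0,z)\ge1-\varepsilon_\lambda e^{-\beta z}$ by \eqref{e:iter}. So for $\lambda$ close to $1$ there is a number $z_\lambda<0$ with $\psi^\lambda(0,z_\lambda)=\frac12$, and $z_\lambda\to-\infty$ as $\lambda\to1$.

A subsequence of the functions $\psi^\lambda(r,z+z_\lambda)$ therefore converges locally smoothly to an entire solution $\psi$. This solution lies between $0$ and $\Psi$, is non-decreasing in $z$, and satisfies $\psi(0,0)=\frac12$. Its limits as $z\to\pm\infty$ are $z$-independent solutions. By Lemma \ref{l:steady}, they are $\Psi$ and $0$, respectively.
\end{proof}

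For $c\ge6\sqrt2$, let $\psi$ be this solution. Both $\psi$ and $h$ are bounded. We apply interior estimates to \eqref{e:psi} where $r\le2$, and to \eqref{e:h} divided by $r^2$ where $r\ge1$. This shows that $\nabla h$ and $F_A$ are bounded. It remains to control the energy at large scales.

\begin{lem}\label{l:slab}
There is a constant $C$ such that for all $z_0\in\R$ and all $1\le R\le D$,
\[
\int_{\{r\le D,\ |z-z_0|\le R\}}|F_A|^2\le CRD.
\]
\end{lem}

\begin{proof}
Constants will depend only on $c$, so we may assume that $z_0=0$. Write $d\sigma=e^{-r/D}dr$ and set
\[
E(z)=\int_0^\infty\big(r^2h_r^2+2G(h)\big)\,d\sigma,\qquad k(z)=\int_0^\infty r^2h_z^2\,d\sigma.
\]
Let $\eta(z)$ be a cut-off function that equals $1$ for $|z|\le2D^2$, vanishes for $|z|\ge3D^2$, and satisfies $|\eta'|\le2D^{-2}$. Testing \eqref{e:h} with $h\eta^2e^{-r/D}$ gives
\[
\iint r^2|\nabla h|^2\eta^2\,d\sigma\,dz
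=\iint\Big(\tfrac1Dr^2hh_r\eta^2-2r^2hh_z\eta\eta'-cr^2h^2\eta\eta'-hG'(h)\eta^2\Big)\,d\sigma\,dz.
\]
Since $0\le h\le2$, Young's inequality yields
\[
\int_{-2D^2}^{2D^2}(E+k)\,dz\le CD^3.
\]
We can thus choose points $z_\pm$ with $D^2\le\pm z_\pm\le2D^2$ and $(E+k)(z_\pm)\le CD$.

Next multiply \eqref{e:h} by $h_z$ and integrate against $d\sigma$. For $Y=E-k$, we obtain
\[
Y'=2ck+\frac2D\int_0^\infty r^2h_rh_z\,d\sigma\ge ck-\frac{E}{cD^2}\ge\frac c2k-\frac{Y}{cD^2},
\]
where the last step uses $c^2D^2\ge2$. The integrating factor $e^{z/(cD^2)}$ is bounded above and below on $[z_-,z_+]$, and $|Y(z_\pm)|\le CD$. It follows that $Y\le CD$ on this interval and that $\int_{z_-}^{z_+}k\le CD$. Therefore
\[
\int_{-R}^R(E+k)=\int_{-R}^R(Y+2k)\le CRD.
\]
In view of \eqref{e:density}, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Dilations rescale the speed and preserve \eqref{e:ratio}, so we may assume that $c\ge6\sqrt2$. Let $A$ be the connection \eqref{e:ansatz} defined by Proposition \ref{p:front}. It has bounded curvature and the stated limits. It is not static because $\iota_{\partial_z}F_A=\partial_zA\not\equiv0$.

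The curvature bound gives \eqref{e:ratio} for $R\le1$. Let $R\ge1$, and let $\rho$ be the distance from $p$ to the $z$-axis. If $\rho\le2R$, then Lemma \ref{l:slab} with $D=3R$ bounds the energy in $B_R(p)$ by $CR^2$. If $\rho>2R$, then $B_R(p)$ contains a fraction of at most $C(R/\rho)^4$ of each $SO(5)$-orbit. Since $|F_A|$ is constant on orbits, Lemma \ref{l:slab} with $D=2\rho$ gives
\[
\int_{B_R(p)}|F_A|^2\le C(R/\rho)^4R\rho\le CR^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:C}]
For maps with $n\le2$, and for connections with $n\le4$, condition \eqref{e:ratio} implies that the total energy is finite. Proposition \ref{p:Liouville} then applies. For existence, pull back the solitons of Theorems \ref{t:A} and \ref{t:B} by a coordinate projection of $\R^n$ that retains $z$. This preserves the soliton equation and \eqref{e:ratio}. The same is true of composition with a totally geodesic inclusion $S^3\subset S^k$.
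\end{proof}

\appendix

\section{Curvature of the equivariant connections}\label{s:app}

We use the invariant inner product on $\mathfrak{so}(5)=\Lambda^2\R^5$ in which the elements $e_a\wedge e_b$, $a<b$, are orthonormal, and we put $|F|^2=\sum_{i<j}|F_{ij}|^2$.

Away from the axis, write $x=r\omega$ and split the fibre as $\R^5=T_\omega S^4\oplus\R\omega$. The connection \eqref{e:ansatz} has the same diagonal part as the trivial connection, and its off-diagonal part is multiplied by $w=1-h$. Let $X,Y$ be orthonormal vectors tangent to a sphere $\{|x|=r\}$. By the Gauss and Codazzi equations,
\begin{gather*}
|F(X,Y)|=\frac{|1-w^2|}{r^2},\qquad F(\partial_r,\partial_z)=0,\\
|F(\partial_r,X)|=\frac{|w_r|}r,\qquad|F(\partial_z,X)|=\frac{|w_z|}{r}.
\end{gather*}
Summing over an orthonormal frame, we find that
\[
|F_A|^2=\frac{6(1-w^2)^2}{r^4}+\frac{4(w_r^2+w_z^2)}{r^2}.
\]
Since $1-w^2=h(2-h)$, this is \eqref{e:density}.

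Equation \eqref{e:YM} says that $d_A^*(e^{cz}F_A)=0$, which is the Euler--Lagrange equation of $\int|F_A|^2e^{cz}$. Let $SO(5)$ act simultaneously on $x$ and on the fibre. Under the stabilizer $SO(4)$ of a point off the axis, we have $\mathfrak{so}(5)=\Lambda^2\R^4\oplus\R^4$. By Schur's lemma, every invariant $\mathfrak{so}(5)$-valued one-form is of the type \eqref{e:ansatz} off the axis. This applies in particular to $d_A^*(e^{cz}F_A)$. Hence \eqref{e:YM} holds if and only if $h$ is critical for
\[
\iint\big(r^2h_r^2+r^2h_z^2+2G(h)\big)e^{cz}\,dr\,dz,
\]
that is, if and only if \eqref{e:h} holds. Finally, substituting $h=r^2\psi$ gives
\[
h_{rr}+\frac2rh_r=r^2\psi_{rr}+6r\psi_r+6\psi,\qquad\frac{G'(h)}{r^2}=6\psi-9r^2\psi^2+3r^4\psi^3.
\]
These identities turn \eqref{e:h} into \eqref{e:psi}.

\end{document}
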